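\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[T1]{fontenc}

\def\BB{\mathcal B}
\def\C{\mathbb C}
\def\HH{\mathcal H}
\def\M{\mathcal M}
\def\NN{\mathcal N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\U{\mathrm U}
\def\Z{\mathbb Z}
\def\vv{\mathbf v}
\def\dd{\mathrm d}
\def\e{\mathop{\mathrm{e}}\nolimits}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\Ran{\mathop{\mathrm{Ran}}\nolimits}
\DeclareMathOperator*{\slim}{s-lim}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Three interacting quantum walks on the line:\\ asymptotic completeness and weak limit theorem}
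\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove asymptotic completeness for three two-state quantum walks on $\Z$ coupled by
finite-range pair potentials, and for the three-body discrete Schr\"odinger operator on
$\Z$ with arbitrary masses and finite-range pair potentials. There is no restriction on
the energy, the coupling or the two-body spectra. At each total quasi-momentum the
singular continuous spectrum is empty, and eigenvalues accumulate only at finitely many
thresholds. A weak limit theorem for the three velocities follows. The main obstacle is
that the classical collision dynamics can be trapping. We overcome it by combining
unique continuation at each collision with a descent on relative rapidities.
\end{abstract}

\textbf{2020 Mathematics Subject Classification:} 81U10, 47A40, 81Q10, 60F05.

\smallskip

\textbf{Keywords:} Quantum walks, three-body problem, asymptotic completeness, weak
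limit theorem

\section{Introduction}\label{sec_intro}

This paper deals with the large-time behaviour of quantum walkers which interact. A
single walker with a constant coin travels ballistically, and the law of its average
velocity has an explicit limit \cite{GJS,Kon}. Suzuki \cite{Suz} showed that such limit
theorems follow from scattering theory. Richard, Suzuki and Tiedra de Aldecoa \cite{RST}
carried this out for a coin with different limits at $\pm\infty$, and Wada \cite{Wad}
for some long-range coins. Several walkers can form molecules \cite{AAM}, and the
question becomes that of asymptotic completeness: does every state split into freely
moving walkers and molecules? At fixed total quasi-momentum, the interaction of two
walkers is a perturbation of finite rank. Three walkers give instead a walk on $\Z^2$
whose coin is perturbed along three infinite lines. We solve this three-body problem.

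Our first model is the unitary operator in $\HH:=\ell^2(\Z^3,(\C^2)^{\otimes3})$
\begin{equation}\label{eq_walk}
U:=(S\otimes S\otimes S)\,C,\qquad
C(x):=\e^{-i\sum_{i<j}V_{ij}(x_i-x_j)}C_1\otimes C_2\otimes C_3,
\end{equation}
where $(S\Psi)(x)=(\Psi^{(0)}(x+1),\Psi^{(1)}(x-1))$ and $C_i\in\U(2)$ is any coin whose
diagonal entries have modulus $a_i\in(0,1)$. Our second model is the continuous-time walk
in $\HH:=\ell^2(\Z^3)$ generated by
\begin{equation}\label{eq_ham}
H:=H_0+\sum_{i<j}V_{ij}(x_i-x_j),\qquad
(H_0\Psi)(x):=-\sum_{i=1}^3a_i\big(\Psi(x+e_i)+\Psi(x-e_i)\big),
\end{equation}
with arbitrary $a_i>0$. In this case we set $U:=\e^{-iH}$. In both models the $V_{ij}$
are arbitrary real functions with finite support. More general interactions are
admitted in Section \ref{sec_two}.

For non-relativistic particles in the continuum, asymptotic completeness goes back to
Faddeev \cite{Fad} for three bodies, and to Sigal and Soffer \cite{SS} and Graf
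\cite{Gra} for any number. The proofs use that the kinetic energy is quadratic. For other
dispersion relations, and in particular on lattices, the problem is regarded as open
beyond two bodies, see \cite[Sec.~7.2]{BDN} and \cite{Dyb}. The closest results we know
concern two-body scattering on lattices \cite{AB,GS}, the Heisenberg chain, which is
solvable by Bethe ansatz \cite{BT}, Mourre estimates for classes of dispersive systems
\cite{Der,Ger}, and a three-body system with a massless particle at negative energies
\cite{BS}. We know of no proof in the literature even for three particles in the
Bose--Hubbard chain.

The line presents a specific obstacle. Particles cannot miss each other, so repeated
collisions have probability of order one. On a lattice they may also go on forever: if
$a_2\gg a_1,a_3$ in \eqref{eq_ham}, then at energies near $0$ the second particle is always
faster than the other two, and it can bounce between them indefinitely. This has spectral
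consequences. We show in Example \ref{ex_hard} that with hard cores the eigenvalues at fixed
total quasi-momentum are dense in an interval. Our results for potentials therefore depend
on the fact that the particles can pass through each other, and we have to exclude that
transmitted and reflected waves cancel by interference.

The paper is arranged as follows. Section \ref{sec_prop} contains an abstract propagation
estimate for unitary operators. In Section \ref{sec_two} we describe the models and their
two-body subsystems. Two properties are decisive: a collision reverses the relative
rapidity of the pair (Lemma \ref{lem_kin}), and potentials never produce total reflection
when $a_i\ne a_j$ (Lemma \ref{lem_T}).

Section \ref{sec_three} contains the main result, Theorem \ref{thm_main}. Write $U_0$ for
the free evolution, $U_\alpha$ for the evolution in which only the pair $\alpha=\{i,j\}$
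interacts, $\BB_\alpha$ for the subspace where this pair is bound, and $\BB$ for the
subspace of three-body bound states. We prove that the wave operators
$\Omega_\beta^\pm:=\slim_{t\to\pm\infty}U^{-t}U_\beta^t$ exist, for $\beta=0$ and for
$\beta$ a pair, and that
\begin{equation}\label{eq_AC}
\HH=\BB\oplus\Omega_0^\pm\HH\oplus\bigoplus_\alpha\Omega_\alpha^\pm\BB_\alpha.
\end{equation}
We also prove that at every total quasi-momentum there is no singular continuous spectrum,
and that the point spectrum is discrete away from a finite set.

The proof has the general shape of the method of Enss \cite{Ens}, and it follows wave
packets along broken rays, as in McGuire \cite{McG} and Vasy \cite{Vas}. The new
ingredient is the treatment of trapping. A typical free trajectory has three collisions,
and its first and last segments are controlled by the wave operators. Two trajectories
meet at each collision, and control of one adjacent segment of each gives control of all
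four. One of the two extreme collisions of a trajectory has at most half the relative
rapidity of the middle one, and this allows an induction on the relative rapidity
(Proposition \ref{prop_descent}). The induction moves both forwards and backwards in
time, and it ends after finitely many steps even when the classical orbits do not.

In Section \ref{sec_wlt} we deduce the weak limit theorem. For every initial state the
vector of average velocities converges in law, and the limit is a sum of mutually singular
measures, one for each term of \eqref{eq_AC}. In particular, two walkers have the same
asymptotic velocity only if they are bound together. We end with examples. Longer-range
hopping and systems of four or more walkers are not treated.

\section{A propagation estimate for unitary operators}\label{sec_prop}

We set $\T:=\R/2\pi\Z$, label the spectrum of a unitary operator by the quasi-energy
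$E\in\T$ in $\e^{-iE}$, and write $\chi(U)$ for functions of the quasi-energy. An operator
$B$ in $\ell^2(\Z^d,\C^n)$ is called \emph{regular} if its kernel satisfies
$|B(y,y')|\le C_N\langle y-y'\rangle^{-N}$ for all $N$. The next lemma is a variant of the
velocity bounds of \cite{HSS}. We include a proof by exponential weights, in the manner of
Combes and Thomas.

\begin{Lemma}\label{lem_vel}
Let $U$ be a regular unitary operator and $\dot y:=U^*yU-y$. Let $F,F_1$ be regular
operators commuting with $U$, with $0\le F_1\le1$ and $F_1F=F$. Suppose that for some
$\vv\in\R^d$ and $\varepsilon>0$
$$
\pm F_1(\dot y_m-\vv_m)F_1\le\varepsilon F_1^2,\quad m=1,\dots,d.
$$
Then $|(U^tF)(y,y')|\le C_N\langle L\rangle^{-N}$ for all $N$, whenever $t\in\Z$ and
$L:=|y-y'-t\vv|_\infty\ge2\varepsilon|t|$.
\end{Lemma}

\begin{proof}
Replacing $U$ by $U^*$ and $\vv$ by $-\vv$ if necessary, we take $t\ge0$. We may also take
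$L$ large. Choose $Y:=\pm y_m$ such that $Y(y)-Y(y')=\pm\vv_mt-L$, and set
$c:=\pm\vv_m-\varepsilon$. Then $F_1\dot YF_1\ge cF_1^2$ and $Y(y)-Y(y')-ct\le-L/2$.

Let $B:=UF_1$, so that $U^tF=B^tF$. Put $\lambda:=L^{-1/2}$, and let $B_\lambda$ be
obtained by truncating the kernel of $B$ at distance $1/\lambda$ from the diagonal. Then
$\|B-B_\lambda\|=O(\lambda^\infty)$ and
$$
\e^{-\lambda Y}B_\lambda\e^{\lambda Y}
=U\big(F_1-\lambda\dot YF_1-\lambda Z\big)+O(\lambda^2),\qquad Z:=[Y,F_1]=-Z^*.
$$
Let $\|u\|=1$ and $\mu:=\|F_1u\|^2$. Since $\mathrm{Re}\langle u,Zu\rangle=0$ and
$(1-F_1)^2\le1-F_1^2$, we have
$$
2\lambda|\mathrm{Re}\langle F_1u,Zu\rangle|\le2\lambda\|Z\|\,\|(1-F_1)u\|
\le\tfrac12(1-\mu)+C\lambda^2.
$$
Hence
$$
\|\e^{-\lambda Y}B_\lambda\e^{\lambda Y}u\|^2
\le\mu(1-2c\lambda)+\tfrac12(1-\mu)+C\lambda^2\le1-2c\lambda+C\lambda^2.
$$
As $t\le L/2\varepsilon$, we obtain for $|y''-y'|\le L/4$
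$$
|B_\lambda^t(y,y'')|\le\e^{\lambda(Y(y)-Y(y'')-ct)+C\lambda^2t}\le C\e^{-\sqrt L/4}.
$$
Moreover $\|B^t-B_\lambda^t\|=O(L^{-\infty})$, and the points with $|y''-y'|>L/4$
contribute $O(L^{-\infty})$ to $(B^tF)(y,y')$ because $F$ is regular.
\end{proof}

\begin{Remark}\label{rem_speed}
The choice $F=F_1=1$ shows that $U$ has finite propagation speed, up to rapidly decaying
errors. By Fourier expansion, $\chi(U)$ is regular for $\chi\in C^\infty(\T)$. For
$\eta\in C_{\rm c}^\infty(\R^d)$, let $\eta_h$ be the multiplication by $\eta(hy)$. Suppose
that $U'$ is another regular unitary operator, and that
$(U-U')\widetilde\eta_h=O(h^\infty)$ for some $\widetilde\eta$ equal to $1$ near
$\supp\eta$. Then Duhamel's formula gives, for some $s>0$,
$$
(U^t-U'^t)\eta_h=O(h^\infty)\ \text{ for }|t|\le s/h,\qquad
\big(\chi(U)-\chi(U')\big)\eta_h=O(h^\infty).
$$
\end{Remark}

\section{Interacting quantum walks and their two-body subsystems}\label{sec_two}

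For a pair $\alpha=\{i,j\}$, we denote by $l$ the remaining index, called the spectator,
and we set $r:=x_i-x_j$.

\begin{Assumption}[Finite range]\label{ass_range}
For some $R>0$, one of the following holds.
\begin{enumerate}
\item[(W)] $U=(S\otimes S\otimes S)C$, where $C(x)\in\U(8)$ depends only on the differences
of the $x_i$, and $C(x)=C_\alpha(r)\otimes C_l$ whenever $|x_l-x_i|>R$ and $|x_l-x_j|>R$.
Here the $C_i$ are as in \eqref{eq_walk}, and $C_\alpha(r)\in\U(4)$ equals $C_i\otimes C_j$
for $|r|>R$.
\item[(H)] $U=\e^{-iH}$ with $H=H_0+\sum_\alpha V_\alpha$. Here $V_\alpha$ is self-adjoint,
acts on the variables $(x_i,x_j)$ and commutes with their simultaneous translations, and
its kernel vanishes unless $x_i,x_j,x_i',x_j'$ are within distance $R$ of each other.
\end{enumerate}
\end{Assumption}

We have $U_0=u_1\otimes u_2\otimes u_3$ and $U_\alpha=u_\alpha\otimes u_l$, with $u_i$ and
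$u_\alpha$ the one-body and two-body evolutions. Translation invariance gives
$U=\int^\oplus_\T U(K)\,\dd K$ and $u_\alpha=\int_\T^\oplus u_\alpha(P)\,\dd P$. The space
$\BB$ is the direct integral of the pure point subspaces of the $U(K)$. The space
$\BB_\alpha$ is the direct integral of those of the $u_\alpha(P)$, tensored with the
Hilbert space of the spectator.

We make two normalisations, which are in force until the end of Section \ref{sec_three}.
In case (H), we change the unit of time so that $\|H_0\|+\sum_\alpha\|V_\alpha\|<1$. Then
energy and quasi-energy can be identified. Wave operators taken along integer times also
exist along real times, by the intertwining property.

In case (W), let $\mathsf T$ be the translation by $(1,1,1)$. The operator $\mathsf TU$
preserves the parity of each $x_i$. After halving the coordinates, it acts on each of the
eight parity classes as a walk of type (W) with $S$ replaced by
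$$
(S'\Psi)(x):=\big(\Psi^{(0)}(x),\Psi^{(1)}(x-1)\big).
$$
The wave operators and the spaces $\BB,\BB_\alpha$ are unaffected. Up to a constant phase,
$U(K)$ is equivalent to a part of the direct sum of the fibres of these eight walks at
$2K$. So we may and do replace $S$ by $S'$.

Let $\Gamma_i\subset\T^2$ be the set of $\gamma_i=(k_i,\omega_i)$ such that $u_i$ has a
plane wave with momentum $k_i$ and quasi-energy $\omega_i$, and let
$v_i:=\dd\omega_i/\dd k_i$. In case (H) we have $\omega_i=-2a_i\cos k_i$, and we define the
\emph{rapidity} by $\vartheta_i:=v_i$. In case (W), let $c_i$ be the first diagonal entry of
$C_i$ and $\lambda_i:=\e^{-i\omega_i}$. The characteristic equation of
$\mathrm{diag}(1,\e^{-ik_i})C_i$ reads
\begin{equation}\label{eq_Blaschke}
\e^{-ik_i}=\lambda_iM_i(\lambda_i),\qquad
M_i(\lambda):=-\overline{\det C_i}\;\frac{\lambda-c_i}{1-\overline{c_i}\lambda}.
\end{equation}
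Thus $v_i=(1+|M_i'(\lambda_i)|)^{-1}$, and we define
$\vartheta_i:=-\log|M_i'(\lambda_i)|=\log\frac{v_i}{1-v_i}$. In both cases $\Gamma_i$ is an
analytic circle which covers the circle of momenta finitely many times, $v_i$ is not
constant, and $\vartheta_i$ is an increasing function of $v_i$ which does not depend on $i$.

\begin{Lemma}[Kinematics of a collision]\label{lem_kin}
With at most one exception, called flat, each point $p=(P,E')\in\T^2$ is of one of the
following types.
\begin{enumerate}
\item[(i)] Closed: the equation $\gamma_i+\gamma_j=p$ has no solution in
$\Gamma_i\times\Gamma_j$.
\item[(ii)] Critical: it has exactly one solution, and $v_i=v_j$ there.
\item[(iii)] Open: it has exactly two solutions, at which $\vartheta_i-\vartheta_j$ takes
opposite nonzero values.
\end{enumerate}
If $a_i=a_j$, passing from one solution to the other in (iii) exchanges $v_i$ and $v_j$.
\end{Lemma}

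\begin{proof}
In case (H), write $a_i+a_j\e^{iP}=b\e^{i\kappa}$ with $b\ge0$. Then
$\omega_i+\omega_j=-2b\cos(k_i-\kappa)$ and $v_i-v_j=2b\sin(k_i-\kappa)$, which gives the
three types. The exception is $b=E'=0$.

In case (W), the equation prescribes $\lambda:=\lambda_i\lambda_j$ and
$\mu:=M_i(\lambda_i)M_j(\lambda_j)$, by \eqref{eq_Blaschke}. Its solutions $\lambda_i$ are
the fixed points on the unit circle of
$$
N(z):=M_i^{-1}\big(\mu/M_j(\lambda/z)\big),
$$
which is an automorphism of the unit disc. At a fixed point,
$|N'|=\e^{\vartheta_i-\vartheta_j}$. An automorphism other than the identity has on the
circle no fixed point, or one with multiplier $1$, or two with reciprocal multipliers
different from $1$. If $N$ is the identity, then $c_i=\lambda\overline{c_j}$, and this
determines $\lambda$ and then $\mu$.

Finally, if $a_i=a_j$, then $\Gamma_j=\Gamma_i+\delta$ for some $\delta\in\T^2$. In case (W)
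this holds because $M_j(z)$ is a constant multiple of $M_i(c_iz/c_j)$. The second solution
is then $(\gamma_j-\delta,\gamma_i+\delta)$.
\end{proof}

We say that $p=(P,E')$ is \emph{bound} if $\e^{-iE'}$ is an eigenvalue of $u_\alpha(P)$.

\begin{Lemma}\label{lem_two}
There are $R'>0$ and a finite set $Z_\alpha\subset\T^2$, containing the flat point if there
is one, with the following properties.
\begin{enumerate}
\item[(a)] The points outside $Z_\alpha$ which are critical or bound form finitely many
disjoint analytic semi-algebraic arcs $E'=\epsilon(P)$ with endpoints in $Z_\alpha$. Each
arc is entirely closed, critical or open. On a critical arc, $v_i=v_j=\epsilon'(P)$.
\item[(b)] Along each arc the eigenprojection $\Pi(P)$, which may be zero, is smooth in $P$.
Its kernel and the derivatives of its kernel decay exponentially, locally uniformly in
$P$. Unless the arc is closed, the eigenfunctions vanish for $|r|>R'$.
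\item[(c)] For almost every $P$, the operator $u_\alpha(P)$ has no singular continuous
spectrum, and its wave operators exist and are complete. Near each open point outside
$Z_\alpha$ they are represented by stationary solutions which depend smoothly on $p$, and
which are combinations of the two plane waves on each half-line $\pm r>R'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In case (H) we argue with the generators, so that all operators have finite range. Let $q$
be the momentum dual to $r$. The determinant of the free eigenvalue equation has degree at
most one in $\e^{iq}$ and in $\e^{-iq}$. Indeed, in case (W) only one component moves to
the right and only one moves to the left. The determinant vanishes identically only at the
flat point. Elsewhere the free solutions therefore form a space of dimension at most two,
and for a suitable $R'$ each solution of the interacting equation is a free solution on
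each half-line $\pm r>R'$. At open and critical points both roots $q$ are real, so
eigenfunctions vanish on these half-lines.

It also follows that being bound is a first-order condition on finitely many real
variables. So the critical points and the bound points form semi-algebraic sets, in the
variables $\e^{iP}$ and $E'$ in case (H), and $\e^{iP}$ and $\e^{iE'}$ in case (W). Their
sections at fixed $P$ have measure zero, and are therefore finite. By semi-algebraic
stratification \cite[Chap.~9]{BCR}, they consist of finitely many points and analytic arcs,
along which the type and the multiplicity are constant and the solution in Lemma
\ref{lem_kin}(ii) is analytic. Differentiating $\gamma_i+\gamma_j=(P,\epsilon(P))$ along a
critical arc gives $\epsilon'=v_i=v_j$. This proves (a).

On a closed arc the eigenvalue is isolated, and (b) follows from the Riesz formula and the
Combes--Thomas estimate. On the other arcs, $\Pi(P)$ is the projection on the kernel of a
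finite analytic matrix of constant rank.

For (c), note that the interaction has finite rank in each fibre. The kernel of the free
resolvent is given by residues. It is algebraic in the spectral parameter, and near an open
point its boundary values are analytic in $p$. The resolvent equation reduces to the
inversion of a finite matrix. This gives the absence of singular continuous spectrum, the
completeness and the stationary representation, see \cite{Tie,Yaf}. At an open point the
matrix is singular only if there is a purely outgoing or purely incoming solution. By
conservation of the current such a solution contains no plane wave, so it is an
eigenfunction. Thus the stationary solutions are smooth away from the arcs. Near a point of
an open arc we first replace $u_\alpha$ by $u_\alpha(1-\Pi)+z\Pi$, with a fixed unimodular
$z\ne\e^{-iE'}$. This removes the eigenvalue and does not change the wave operators.
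\end{proof}

At open points outside $Z_\alpha$ the scattering matrix is a unitary $2\times2$ matrix. Its
diagonal entries, which have the same modulus, are the transmission coefficients.

\begin{Assumption}[Transmission]\label{ass_T}
For each pair with $a_i\ne a_j$, the transmission coefficients vanish at only finitely many
points $p$. We add these points to $Z_\alpha$.
\end{Assumption}

Nothing is required of pairs with $a_i=a_j$.

\begin{Lemma}\label{lem_T}
The models \eqref{eq_walk} and \eqref{eq_ham} satisfy Assumption \ref{ass_T}.
\end{Lemma}

\begin{proof}
Let $a_i\ne a_j$. A zero of the transmission coefficients gives a nonzero solution $\phi$ of
the two-body equation which vanishes for $r<-R'$. In case (H) this is impossible, since the
fibre is a Jacobi matrix whose off-diagonal entries have modulus $|a_i+a_j\e^{iP}|>0$.

In case (W), let $r_0$ be the first site where $w:=\phi(r_0)\ne0$. We regard $w$ as a matrix
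with indices in $\{0,1\}$, and set $w':=C_iwC_j^{\mathsf t}$. The shift moves the component
$10$ to the right and the component $01$ to the left, and it multiplies the other two by
phases. So the equations at $r_0-1$ and $r_0$ give
$$
w'_{01}=0,\quad w_{10}=0,\quad|w'_{00}|=|w_{00}|,\quad|w'_{11}|=|w_{11}|.
$$
The entry $00$ of $C_iw=w'\overline{C_j}$ yields $a_i|w_{00}|=a_j|w_{00}|$, and the entry $11$
of $wC_j^{\mathsf t}=C_i^*w'$ yields $a_j|w_{11}|=a_i|w_{11}|$. Hence $w_{00}=w_{11}=0$. But
then $0=|w'_{01}|=a_ia_j|w_{01}|$, so that $w=0$, a contradiction.
\end{proof}

\section{Scattering theory for three interacting quantum walks}\label{sec_three}

\begin{Theorem}[Asymptotic completeness]\label{thm_main}
Let Assumptions \ref{ass_range} and \ref{ass_T} hold.
\begin{enumerate}
\item[(a)] For every $K\in\T$, the operator $U(K)$ has no singular continuous spectrum.
There is a finite set $\tau(K)\subset\T$ such that each closed set disjoint from $\tau(K)$
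contains only finitely many eigenvalues of $U(K)$, counted with multiplicity.
\item[(b)] The wave operators $\Omega_\beta^\pm$ exist, and the orthogonal decomposition
\eqref{eq_AC} holds for both signs.
\end{enumerate}
\end{Theorem}

The proof occupies this section. We fix $K$ and drop it from the notation until the last
paragraph. Thus $\HH=\ell^2(\Z^2,\C^n)$, with position variable
$y:=(x_2-x_1,x_3-x_2)$. The three lines $X_\alpha:=\{y\in\R^2\mid x_i=x_j\}$ are called
\emph{walls}. The operators $U,U_\alpha,U_0$ are regular. The kernel of $U_\alpha-U_0$ decays
rapidly with the distance to $X_\alpha$, and that of $U-U_\beta$ decays rapidly with the
distance to the walls other than $X_\beta$. For $\beta=0$ this means all three walls.

The expansion in plane waves identifies $\HH$ with $\mathrm L^2(\M)$, where
$$
\M:=\big\{\gamma\in\Gamma_1\times\Gamma_2\times\Gamma_3\mid k_1+k_2+k_3=K\big\}
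$$
is a compact surface with local coordinates $\xi:=(-k_1,k_3)$ dual to $y$. The operator
$U_0$ is the multiplication by $\e^{-i\omega}$, with $\omega:=\omega_1+\omega_2+\omega_3$, and
$$
\vv:=\nabla_\xi\omega=(v_2-v_1,v_3-v_2).
$$
The variable $\gamma_l$ is conserved by $U_\alpha$, and $U_\alpha$ is the direct integral of
$\e^{-i\omega_l}u_\alpha(K-k_l)$ over $\Gamma_l$. At total quasi-energy $E$, the pair is at the
point $p=(K,E)-\gamma_l$.

We call $E$ a \emph{threshold} if, for some $\alpha$ and $\gamma_l$, this point $p$ belongs to
$Z_\alpha$ or lies on an arc with $\epsilon'(P)=v_l$. The second condition says that $E$ is a
critical value of the semi-algebraic function $\gamma_l\mapsto\epsilon(K-k_l)+\omega_l$. So the
set $\tau$ of thresholds is finite. Outside $\tau$ the spectrum of each $U_\beta$ is
absolutely continuous. By Lemma \ref{lem_two}(a), $\vv(\gamma)\ne0$ whenever
$\omega(\gamma)\notin\tau$.

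We use the following cutoffs, which we call \emph{windows}. All the functions $\zeta,\chi$ are
smooth and real, and a window is narrow if their supports are small.
\begin{itemize}
\item A window of type $0$ at $\gamma^0\in\M$ is an operator $F=\zeta(\gamma)$ with $\zeta$
supported near $\gamma^0$. Its velocity is $\vv_0:=\vv(\gamma^0)$.
\item Let $E\notin\tau$, and let $\gamma_l^0$ be such that $(P_0,E_0'):=(K,E)-\gamma_l^0$ lies on
an arc. A window of type $\alpha$ is $F=\zeta(\gamma_l)\chi(U_\alpha)$ if the arc is critical,
and $F=\zeta(\gamma_l)\chi(U_\alpha)\Pi$ otherwise, with $\zeta$ and $\chi$ supported near
$\gamma_l^0$ and $E$. Its velocity $\vv_0$ is the vector $(v_2-v_1,v_3-v_2)$ formed with
$v_i=v_j=\epsilon'(P_0)$ and $v_l=v_l(\gamma_l^0)$. Note that $\vv_0\in X_\alpha\setminus\{0\}$.
\end{itemize}
A window of type $\beta$ is regular and self-adjoint, and it commutes with $U_\beta$.

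\begin{Lemma}\label{lem_window}
For each $\varepsilon>0$, the conclusion of Lemma \ref{lem_vel} holds for $U_\beta$, $F$ and
$\vv_0$, if $F$ is a sufficiently narrow window of type $\beta$.
\end{Lemma}

\begin{proof}
We take for $F_1$ a slightly wider window. We have to show that the compression of
$\dot y-\vv_0$ to the range of $F_1$ is small. The compression of $\dot x_m$ to one band of a
free particle is $v_m$. This settles the case $\beta=0$, and the spectator in the case
$\beta=\alpha$.

For $m\in\{i,j\}$, let $A(P)$ be the fibre of $\dot x_m-\epsilon'(P_0)$. It is norm continuous
in $P$. The derivative of $u_\alpha\Pi=\e^{-i\epsilon}\Pi$ with respect to $P$, and the virial
identity $\Pi\dot r\Pi=0$, give $\Pi A\Pi=0$ at $P_0$. This settles the non-critical arcs.

On a critical arc we use the compactness argument familiar from Mourre theory. At $P=P_0$,
the operators $A$ and $\chi(u_\alpha)$ differ from their free counterparts by compact
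operators. Given $\delta>0$, Lemmas \ref{lem_kin}(ii) and \ref{lem_two}(a) thus provide
$\chi_0$ equal to $1$ near $E_0'$ such that
$\chi_0(u_\alpha)A\chi_0(u_\alpha)=A_1+A_2$, with $\|A_1\|\le\delta$ and $A_2$ compact. Let
$0\le\chi_1\le1$ be equal to $1$ near $E_0'$. As its support shrinks,
$\chi_1(u_\alpha)A_2\chi_1(u_\alpha)$ tends in norm to $\Pi A_2\Pi=-\Pi A_1\Pi$. So
$\|\chi_1(u_\alpha)A\chi_1(u_\alpha)\|\le3\delta$ for some $\chi_1$. By continuity, the same
bound holds with $4\delta$ for $P$ near $P_0$.
\end{proof}

By this lemma, $U_\beta^tF\delta_y$ leaves the walls other than $X_\beta$ at a linear rate,
provided that $\vv_0$ lies in none of them. This holds for all windows of type $\alpha$, and
for windows of type $0$ at almost every $\gamma^0$. Cook's method then gives the limits
$$
\Omega_\beta^\pm:=\slim_{t\to\pm\infty}U^{-t}U_\beta^tE^{U_\beta}(\T\setminus\tau)
$$
on $\HH$ for $\beta=0$, and on $\BB_\alpha$ for $\beta=\alpha$. Here $E^{U_\beta}$ is the spectral
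measure. By Lemma \ref{lem_two}(c), the operators
$W_\alpha^\pm:=\slim_{t\to\pm\infty}U_\alpha^{-t}U_0^t$ have range $\BB_\alpha^\perp$. So
$\Omega_\alpha^\pm$ exists on all of $\HH$, and $\Omega_\alpha^\pm W_\alpha^\pm=\Omega_0^\pm$. All
the ranges $\Ran\Omega_\beta^\pm$ are therefore contained in
$$
\HH^\pm:=\Omega_0^\pm\HH\oplus\bigoplus_\alpha\Omega_\alpha^\pm\BB_\alpha,
$$
which reduces $U$ and lies in its absolutely continuous subspace. The sum is orthogonal,
because $|x_i-x_j|$ stays bounded in probability in the term $\{i,j\}$ and tends to infinity
in the others.

Lemma \ref{lem_window} has a second consequence. Fix a sign, and suppose that the walls other
than $X_\beta$ neither meet the half-line $\{y_0\pm s\vv_0\mid s\ge0\}$ nor are parallel to it.
If $F$ is narrow and $\eta$ is supported near $y_0$, then $U_\beta^{\pm t}F\eta_h$ stays at
distance at least $c(t+1/h)$ from these walls, up to an error $O((t+1/h)^{-\infty})$. Thus,
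for $t\ge0$ and fixed $y$,
\begin{equation}\label{eq_escape}
\Omega_\beta^\pm F\eta_h=F\eta_h+O(h^\infty),\qquad
\big\|\eta_hFU_\beta^{\mp t}\delta_y\big\|\le C_{N,y}(t+1/h)^{-N}.
\end{equation}
In the same way, $W_\alpha^\pm F\eta_h=F\eta_h+O(h^\infty)$ if $F$ has type $0$ and the half-line
recedes from $X_\alpha$.

We record two consequences of Lemma \ref{lem_two}(c). Let $P_\pm$ be the characteristic
functions of $\{\pm(v_i-v_j)>0\}\subset\M$. Then
\begin{equation}\label{eq_side}
\varphi=\big(P_\pm W_\alpha^{+*}+P_\mp W_\alpha^{-*}\big)\varphi
\quad\text{on }\{\pm r>R'\},\qquad\varphi\in\BB_\alpha^\perp.
\end{equation}
Indeed, for smooth superpositions $\varphi$ of stationary solutions, $U_\alpha^t\varphi$ coincides
on each of these half-planes with a free wave. The limits $t\to\pm\infty$ identify this wave,
and the general case follows by density.

Next, for $\gamma\in\M$ with $v_i\ne v_j$, let $\sigma\gamma$ be obtained by replacing
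$(\gamma_i,\gamma_j)$ with the other solution in Lemma \ref{lem_kin}(iii). The map $\sigma$ is a
smooth involution which preserves $\omega$ and $\gamma_l$. If $\omega(\gamma)\notin\tau$ and $g$ is
supported near $\{\gamma,\sigma\gamma\}$, then
\begin{equation}\label{eq_WS}
W_\alpha^+g=\sum_m\theta_m(r)\big(A_mg+B_m(g\circ\sigma)\big),\qquad
W_\alpha^{+*}W_\alpha^-g=Tg+(\rho g)\circ\sigma.
\end{equation}
Here the $\theta_m$ are the characteristic functions of the two half-lines $\pm r>R'$ and of
the finitely many remaining sites, the $A_m,B_m$ are smooth Fourier multipliers, and $T,\rho$
are smooth functions. The operator $W_\alpha^{-*}W_\alpha^+$ has the same form as
$W_\alpha^{+*}W_\alpha^-$. If $a_i\ne a_j$, then $T$ does not vanish.

We now introduce the quantities which control a state far from the origin. Let
$$
\Lambda:=i(\vv_2\partial_{\xi_1}-\vv_1\partial_{\xi_2}).
$$
This operator generates an area-preserving flow on $\M$ which preserves $\omega$. So it is
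self-adjoint and commutes with $U_0$. Its symbol is the angular momentum
$y\wedge\vv:=y_1\vv_2-y_2\vv_1$. Let $G$ run through the finite list of operators
$$
\Omega_0^{\iota*},\qquad
\big(P_\pm W_\alpha^{+*}+P_\mp W_\alpha^{-*}\big)\Omega_\alpha^{\iota*},\qquad\iota\in\{+,-\}.
$$
Each of them satisfies $GU=U_0G$. From now on $h\in\{1,\frac12,\frac14,\dots\}$. With
$f(s):=\min(|s|,1/|s|)$, we define
$$
\NN_h(\psi):=h\|\psi\|+\sum_G\|f(h\Lambda)G\psi\|.
$$
Since $\sum_hf(hs)^2$ is bounded in $s$, we have
\begin{equation}\label{eq_N}
\NN_h(U\psi)=\NN_h(\psi),\qquad\sum_h\NN_h(\psi)^2\le C\|\psi\|^2.
\end{equation}

A \emph{packet} is a bounded family $\phi=(\phi_h)$ in $\HH$. It is concentrated in a compact
set $Y\times M\subset\R^2\times\M$ if $\eta_h\phi_h-\phi_h$ and $\zeta(\gamma)\phi_h-\phi_h$ are
$O(h^\infty)$ for all smooth $\eta,\zeta$ equal to $1$ near $Y,M$. We say that a packet is
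\emph{near} $(y_0,\gamma)$ if it is concentrated in a sufficiently small neighbourhood of this
point. We use three standard consequences of non-stationary phase \cite{Zwo}.
\begin{itemize}
\item The operator $U_0^t$ with $t=s/h+O(1)$ maps packets near $(y_0,\gamma)$ to packets near
$(y_0+s\vv(\gamma),\gamma)$.
\item Smooth Fourier multipliers preserve the concentration in $y$.
\item Composition with $\sigma$ acts by the cotangent lift of $\sigma$. For $y_0\in X_\alpha$, the
function $\xi\cdot y_0$ depends locally only on $k_l$, which $\sigma$ preserves. So packets near
$(y_0,\gamma)$ are mapped to packets near $(y_0,\sigma\gamma)$.
\end{itemize}

\begin{Definition}
A packet $\phi$ is controlled if there is $C$ such that
$|\langle\phi_h,\psi\rangle|\le C\NN_h(\psi)$ for all $h$ and all $\psi\in\HH$. A point of
$\R^2\times\M$ is controlled if all packets near it are controlled.
\end{Definition}

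Controlled packets form a vector space which contains the packets of norm $O(h)$. By
\eqref{eq_N}, this space is invariant under $\phi_h\mapsto U^{t_h}\phi_h$, for arbitrary integers
$t_h$.

Fix $E\notin\tau$ and let $\Sigma:=\{\gamma\in\M\mid\omega(\gamma)=E\}$. A \emph{ray} is a set
$$
\big\{(y+s\vv(\gamma),\gamma)\mid s\in\R\big\}
\quad\text{with}\quad\gamma\in\Sigma,\quad y\wedge\vv(\gamma)\ne0.
$$
Its points over the walls are its \emph{vertices}. They cut the ray into \emph{segments}, and
the two unbounded segments are called \emph{outer}. Along a compact part of a segment, $U^t$
and $U_0^t$ agree on packets up to $O(h^\infty)$, by Duhamel's formula. So if one point of a
segment is controlled, then all are, and we say that the segment is controlled.

\begin{Lemma}\label{lem_outer}
Outer segments are controlled.
\end{Lemma}

\begin{proof}
Let $\phi$ be near a point $(y,\gamma)$ of an outer segment. Set $\iota=+$ for the last segment
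of the ray and $\iota=-$ for the first. We first show that, for one of the operators $G$,
\begin{equation}\label{eq_G}
\langle\phi_h,\psi\rangle=\langle\phi_h,G\psi\rangle+O(h^\infty)\|\psi\|.
\end{equation}
If $\vv(\gamma)$ lies in no wall, this follows from \eqref{eq_escape}, with
$G=\Omega_0^{\iota*}$.

Suppose that $\vv(\gamma)\in X_\alpha$. Then $\gamma_i+\gamma_j$ lies on a critical arc. Let $F$ be a
narrow window of type $\alpha$ there, with $\zeta=1$ near $\gamma_l$ and $\chi=1$ near $E$. Its
velocity is $\vv(\gamma)$. Since $y\notin X_\alpha$, Remark \ref{rem_speed} gives
$F\phi_h=\phi_h+O(h^\infty)$. By \eqref{eq_escape}, we may therefore replace $\psi$ on the left of
\eqref{eq_G} by $\Omega_\alpha^{\iota*}\psi=\varphi_1+\varphi_2$, with $\varphi_1\in\BB_\alpha$ and
$\varphi_2\perp\BB_\alpha$. By Lemma \ref{lem_two}(b), $F\varphi_1$ vanishes for $|r|>R'$, so
$\varphi_1$ contributes $O(h^\infty)\|\psi\|$. Applying \eqref{eq_side} to $\varphi_2$, on the side of
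$X_\alpha$ which contains $y$, we obtain \eqref{eq_G}.

The semiclassical operator $h\Lambda$ on $\M$ is elliptic at $(y,\gamma)$. After changing $\phi$
by $O(h^\infty)$, we thus have $\|h\Lambda\phi_h\|\le C$ and
$\phi_h=h\Lambda\widetilde\phi_h+O(h)$ for some packet $\widetilde\phi$. We use the first
relation on the spectral subspace $h|\Lambda|>1$, and the second on its complement. This gives
$$
|\langle\phi_h,g\rangle|\le C\|f(h\Lambda)g\|+Ch\|g\|,\qquad g\in\HH,
$$
and it remains to take $g=G\psi$.
\end{proof}

Let $(y_0,\gamma)$ be a vertex of a ray, with $y_0\in X_\alpha$. Then $y_0\ne0$ and $v_i\ne v_j$. The
point $(y_0,\sigma\gamma)$ is a vertex of another ray, which we call the \emph{partner} at this
vertex. Four segments are adjacent to the vertex: one incoming and one outgoing on each of the
two rays.

\begin{Lemma}[Unique continuation at a collision]\label{lem_vertex}
All four segments are controlled in each of the following cases.
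\begin{enumerate}
\item[(a)] Both incoming segments, or both outgoing segments, are controlled.
\item[(b)] One has $a_i\ne a_j$, and each of the two rays has a controlled adjacent segment.
\end{enumerate}
In these cases, $W_\alpha^+\phi$ is controlled for all packets $\phi$ near $(y_0,\gamma)$ or
$(y_0,\sigma\gamma)$.
\end{Lemma}

\begin{proof}
Fix a small $s>0$, set $t:=\lfloor s/h\rfloor$, and let $\phi$ be near $(y_0,\gamma)$. The packet
$U_0^{\pm t}\phi$ is near $(y_0\pm s\vv(\gamma),\gamma)$, where $W_\alpha^\pm$ acts as the identity up
to $O(h^\infty)$. By the intertwining property and Remark \ref{rem_speed},
$$
W_\alpha^\pm\phi=U_\alpha^{\mp t}W_\alpha^\pm U_0^{\pm t}\phi
=U^{\mp t}U_0^{\pm t}\phi+O(h^\infty).
$$
Thus the outgoing segment of the ray is controlled if and only if $W_\alpha^+\phi$ is controlled
for all $\phi$ near $(y_0,\gamma)$. The same holds for the incoming segment with $W_\alpha^-$, and
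for the partner with $\sigma\gamma$ in place of $\gamma$. Now \eqref{eq_WS} gives
\begin{equation}\label{eq_vertex}
W_\alpha^-\phi=W_\alpha^+(T\phi)+W_\alpha^+\big((\rho\phi)\circ\sigma\big),
\end{equation}
where $T\phi$ is near $(y_0,\gamma)$ and $(\rho\phi)\circ\sigma$ is near $(y_0,\sigma\gamma)$. This identity
and its counterpart with $+$ and $-$ exchanged prove (a).

For (b), it remains by symmetry to treat the case where the incoming segment of the ray and the
outgoing segment of the partner are controlled. We apply \eqref{eq_vertex} to $\phi/T$ and find
that $W_\alpha^+\phi$ is controlled. So both outgoing segments are controlled, and (a) applies.
\end{proof}

The next proposition is the heart of the proof.

\begin{Proposition}[Descent]\label{prop_descent}
All segments of all rays are controlled.
\end{Proposition}

\begin{proof}
A ray describes the relative motion of three world lines $s\mapsto x_m+sv_m$ which have no common
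point. Its vertices are the crossings of these lines. Define the \emph{gap} of a vertex over
$X_{\{i,j\}}$ as $|\vartheta_i-\vartheta_j|$. By Lemma \ref{lem_kin}, a ray and its partner have the
same gap at their common vertex. Define the \emph{spread} of a ray as
$$
D:=\max_m\vartheta_m-\min_m\vartheta_m.
$$
Since $\vv\ne0$ on the compact set $\Sigma$, we have $D\ge D_0>0$ for all rays.

If two velocities coincide, the ray has two vertices, and each is adjacent to an outer segment.
Otherwise, label the particles for a moment so that $v_1<v_2<v_3$. The functions $x_2-x_1$ and
$x_3-x_2$ increase with $s$ and vanish at different times. Their sum $x_3-x_1$ therefore vanishes
strictly between these times. So the ray has two \emph{end} vertices and a \emph{middle} vertex.
The middle gap is $D$, and the two end gaps add up to $D$. We call \emph{short} the end vertex with
the smaller gap, or the earlier one if the gaps are equal. Its gap is at most $D/2$. We also call
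short the segment between this vertex and the middle vertex.

To each vertex of a ray we attach one adjacent segment of that ray: the short segment if the
vertex is a middle vertex, and the outer segment otherwise. We claim that
\begin{quote}
$(*)$ if the segments attached to a vertex on a ray and on its partner are both controlled, then
all four adjacent segments are controlled.
\end{quote}
For $a_i\ne a_j$ this is Lemma \ref{lem_vertex}(b). For $a_i=a_j$, Lemma \ref{lem_kin} shows that the
partner consists of the same three world lines, with the labels $i$ and $j$ exchanged. The two
attached segments are then both incoming or both outgoing, and Lemma \ref{lem_vertex}(a) applies.

We show by induction on $n$ that the short segment of each ray with $D<2^nD_0$ is controlled. For
$n=0$ there is no such ray. Let $n\ge1$, and consider the short vertex of such a ray. Its attached
segment is outer, and so is controlled by Lemma \ref{lem_outer}. On the partner the attached
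segment is outer as well, unless the vertex is the middle vertex of the partner. In that case the
spread of the partner equals the gap of the vertex, which is at most $D/2<2^{n-1}D_0$. The attached
segment is then controlled by the induction hypothesis. In both cases $(*)$ shows that the short
segment of the original ray is controlled.

Thus all attached segments are controlled. Since each segment is adjacent to a vertex, another
application of $(*)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) Let $E\notin\tau$. We claim that there are $\chi\in C^\infty(\T)$ equal to $1$ near $E$, and
finitely many pairs $(\eta,F)$ with $\eta\in C_{\rm c}^\infty(\R^2\setminus\{0\})$ and $F$ bounded and
self-adjoint, such that
\begin{equation}\label{eq_cover}
\big\|1_{\{1\le h|y|\le2\}}\psi\big\|\le\sum_{(\eta,F)}\|\eta_hF\psi\|+Ch\|\psi\|
\qquad\text{if }\chi(U)\psi=\psi,
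\end{equation}
and such that each pair is of one of two kinds. For a pair of the \emph{first kind},
$\|\eta_hF\psi\|\le C\NN_h(\psi)$ for all $h$ and $\psi$. For a pair of the \emph{second kind}, $F$ is a
window and \eqref{eq_escape} holds for one of the two signs.

A pair is of the first kind as soon as $(F\eta_hu_h)$ is controlled for every packet $u$. To see this,
choose for each $h$ a vector $\psi_h$ realising half of the finite supremum of
$\|\eta_hF\psi\|/\NN_h(\psi)$, and take for $u_h$ a unit vector in the direction of $\eta_hF\psi_h$.

By compactness, it is enough to construct the pairs with $\eta$ supported near a given point $y_0$,
$1\le|y_0|\le2$, and equal to $1$ near $y_0$. The supports of $\eta$ and $\chi$ may be shrunk finitely
many times.

Suppose first that $y_0$ lies on no wall. By Remark \ref{rem_speed},
$\eta_h\psi=\eta_h\chi(U_0)\psi+O(h^\infty)\|\psi\|$. A partition of unity splits $\chi(U_0)$ into
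narrow windows $F$ at points $\gamma\in\Sigma$. If $y_0\wedge\vv(\gamma)\ne0$, then $(y_0,\gamma)$ lies on a
segment, and the pair is of the first kind by Proposition \ref{prop_descent}. Otherwise $\vv(\gamma)$ is
a nonzero multiple of $y_0$, and the pair is of the second kind.

Suppose now that $y_0\in X_\alpha$. Then
$\eta_h\psi=\eta_h\chi(U_\alpha)\psi+O(h^\infty)\|\psi\|$. We split $\chi(U_\alpha)$ into operators
$\zeta(\gamma_l)\chi(U_\alpha)$ with $\zeta$ supported near points $\gamma_l^0$, and we set
$p:=(K,E)-\gamma_l^0$. If $p$ is critical, this operator is a window. If $p$ lies on another arc, we split
off the window $\zeta(\gamma_l)\chi(U_\alpha)\Pi$. These windows give pairs of the second kind, because
their velocities are nonzero multiples of $y_0$. For non-critical $p$, what remains is the part $F$ of
$\zeta(\gamma_l)\chi(U_\alpha)$ in $\BB_\alpha^\perp$. It vanishes if $p$ is closed. If $p$ is open, let
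$\gamma,\sigma\gamma\in\Sigma$ be the two corresponding points. Then
$$
F\eta_hu_h=W_\alpha^+\phi_h,\qquad\phi_h:=\zeta(\gamma_l)\chi(U_0)W_\alpha^{+*}\eta_hu_h.
$$
By the adjoint of the first formula in \eqref{eq_WS}, $\phi$ is the sum of a packet near $(y_0,\gamma)$ and
a packet near $(y_0,\sigma\gamma)$. Proposition \ref{prop_descent} and Lemma \ref{lem_vertex} show that
$W_\alpha^+\phi$ is controlled. So the pair is of the first kind, and the claim is proved.

(ii) Let $\psi=\chi(U)\psi$. We apply \eqref{eq_cover} to $U^t\psi$ and sum over $h\le h_0$. By \eqref{eq_N}
and the adjoint of the first relation in \eqref{eq_escape},
\begin{equation}\label{eq_tail}
\big\|1_{\{|y|\ge1/h_0\}}U^t\psi\big\|^2
\le C\sum_{h\le h_0}\NN_h(\psi)^2
+C\sum_{\text{second kind}}\ \sum_h\big\|\eta_hFU_\beta^t\Omega_\beta^{\pm*}\psi\big\|^2,
\end{equation}
where the type $\beta$ and the sign depend on the pair.

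Assume that $\psi\perp\HH^+$. Then the terms with the sign $+$ vanish. The terms with the sign $-$ tend to
zero as $t\to+\infty$. Indeed, $\sum_h\|\eta_hFU_\beta^t\varphi\|^2\le C\|\varphi\|^2$ for all $\varphi$, and for
finitely supported $\varphi$ this sum tends to zero by \eqref{eq_escape}. With \eqref{eq_N}, we obtain
$$
\lim_{h_0\to0}\ \limsup_{t\to+\infty}\big\|1_{\{|y|\ge1/h_0\}}U^t\psi\big\|=0.
$$
By Wiener's theorem, $\psi$ belongs to the pure point subspace of $U$. The space $(\HH^+)^\perp$ reduces $U$,
the point $E\notin\tau$ is arbitrary, and $\tau$ is finite. So $(\HH^+)^\perp$ is contained in the pure point
subspace. As $\HH^+$ is absolutely continuous, $U$ has no singular continuous spectrum and $\HH^+$ is its
continuous subspace. The same argument with $t\to-\infty$ applies to $\HH^-$.

Next, let $\psi$ be in the span of the eigenvectors with quasi-energy near $E$. Then
$\Omega_\beta^{\pm*}\psi=0$ for all $\beta$, so that $\NN_h(\psi)=h\|\psi\|$. Now \eqref{eq_tail} gives
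$\|1_{\{|y|\ge1/h_0\}}\psi\|\le Ch_0\|\psi\|$. For small $h_0$, the restriction to the finite set
$\{|y|<1/h_0\}$ is therefore injective on this span, which is thus finite-dimensional. This proves (a).

(iii) We finally let $K$ vary. Since $v_l$ is analytic and not constant, the set of $(P,\gamma_l)$ with
$\epsilon'(P)=v_l(\gamma_l)$ has measure zero, for each arc. It follows that
$E^{U_\beta(K)}(\tau(K))=0$ for almost every $K$. So the wave operators exist without spectral cutoff, and
\eqref{eq_AC} follows from (ii) by integration over $K$.
\end{proof}

\section{Weak limit theorem}\label{sec_wlt}

We return to the original operator $U$ on $\Z^3$, with the shift $S$ in case (W). Let $Q:=(x_1,x_2,x_3)$
and $Q(t):=U^{-t}QU^t$. For a normalised initial state $\Psi$, let $\mathtt X_t$ be the random vector in
$\Z^3$ with law $x\mapsto\|(U^t\Psi)(x)\|^2$. We derive its limit law from completeness by the method of
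\cite{RST,Suz}, with an additional argument for the molecules.

\begin{Theorem}[Weak limit theorem]\label{thm_wlt}
Let Assumptions \ref{ass_range} and \ref{ass_T} hold. There are commuting triples of bounded self-adjoint
operators $\mathsf V_{\rm b}$ in $\BB$, $\mathsf V_0$ in $\HH$ and $\mathsf V_\alpha$ in $\BB_\alpha$ such that, with
respect to the decomposition \eqref{eq_AC},
$$
\slim_{t\to\infty}\e^{i\theta\cdot Q(t)/t}
=\e^{i\theta\cdot\mathsf V_{\rm b}}\oplus\Omega_0^+\e^{i\theta\cdot\mathsf V_0}\Omega_0^{+*}
\oplus\bigoplus_\alpha\Omega_\alpha^+\e^{i\theta\cdot\mathsf V_\alpha}\Omega_\alpha^{+*},\qquad\theta\in\R^3.
$$
Consequently, if $\Psi=\Psi_{\rm b}+\Omega_0^+\Psi_0+\sum_\alpha\Omega_\alpha^+\Psi_\alpha$ according to
\eqref{eq_AC}, then $\mathtt X_t/t$ converges in law to the measure
$$
\mu=\big\|E^{\mathsf V_{\rm b}}(\cdot)\Psi_{\rm b}\big\|^2+\big\|E^{\mathsf V_0}(\cdot)\Psi_0\big\|^2
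+\sum_\alpha\big\|E^{\mathsf V_\alpha}(\cdot)\Psi_\alpha\big\|^2.
$$
The first term is carried by the line $v_1=v_2=v_3$, and the second is absolutely continuous on $\R^3$. The
term $\alpha=\{i,j\}$ is carried by the plane $v_i=v_j$ and gives no mass to that line.
\end{Theorem}

\begin{proof}
We begin with $\BB$. Write $Q_2(t)=x_2+tA_t$, where
$A_t:=t^{-1}\sum_{s=0}^{t-1}U^{-s}\dot x_2U^s$ is decomposable and uniformly bounded. By the mean ergodic
theorem, $A_t$ converges on each eigenspace of $U(K)$ to the compression of $\dot x_2$ to that eigenspace. So
$A_t$ converges strongly on $\BB$ to a bounded self-adjoint operator $A$ which preserves $\BB$. Since
$\e^{isx_2/t}\to1$ strongly, the Dyson expansion of $\e^{is(x_2/t+A_t)}$ in powers of $A_t$ converges on $\BB$,
term by term, to $\e^{isA}$. On $\BB$ the relative positions are bounded in probability, uniformly in $t$. The
claim on $\BB$ follows, with $\mathsf V_{\rm b}:=(A,A,A)$.

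The same argument applies to the bound states of $u_\alpha$, and to a single particle, for which $A$ is the
multiplication by the group velocity. Taking tensor products, we obtain
$U_\beta^{-t}\e^{i\theta\cdot Q/t}U_\beta^t\to\e^{i\theta\cdot\mathsf V_\beta}$ strongly, on $\HH$ for $\beta=0$ and on
$\BB_\alpha$ for $\beta=\alpha$. Hence
$$
\e^{i\theta\cdot Q(t)/t}\Omega_\beta^+\Psi_\beta
=U^{-t}U_\beta^t\big(U_\beta^{-t}\e^{i\theta\cdot Q/t}U_\beta^t\big)\Psi_\beta+o(1)
\longrightarrow\Omega_\beta^+\e^{i\theta\cdot\mathsf V_\beta}\Psi_\beta.
$$
Theorem \ref{thm_main} now gives the strong limit on all of $\HH$, and L\'evy's theorem gives the convergence in
law. The last assertions hold because the components $i$ and $j$ of $\mathsf V_{\{i,j\}}$ coincide, and because the
group velocity of a free particle is analytic and not constant.
\end{proof}

We finish with some particular cases, and with an example showing the role of Assumption \ref{ass_T}.

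\begin{Example}
If $a_1=a_2=a_3$, Assumption \ref{ass_T} is empty, and Theorems \ref{thm_main} and \ref{thm_wlt} hold for all
interactions of finite range. This covers three Hadamard walkers with arbitrary collision coins of the type
considered in \cite{AAM}. When $U$ commutes with permutations, the results restrict to bosons and to fermions.
In particular they hold for three particles in the Bose--Hubbard chain, at every coupling. By Lemma \ref{lem_T},
they also hold for three particles in Hubbard chains whose hopping amplitudes depend on the species.
\end{Example}

\begin{Example}\label{ex_hard}
In case (H), take $a_2=1$ and $a_1=a_3=a$, and let $V_\alpha$ cancel all jumps of the pair to and from
$x_i=x_j$. These hard cores satisfy Assumption \ref{ass_range} but not Assumption \ref{ass_T}. If $a$ is small
enough, then for every $K$ the eigenvalues of $H(K)$ of infinite multiplicity are dense in $[-1,1]$. So Theorem
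\ref{thm_main}(a) fails without Assumption \ref{ass_T}.
\end{Example}

\begin{proof}
The mechanism is the one found by John for the Dirichlet problem of the wave equation \cite{Joh}. Let
$a\le1/10$ and $|E|\le1$. On $\Sigma=\{\omega=E\}$ we have $|v_2|>1$ and $|v_1|,|v_3|\le1/5$. So $\Sigma$ consists of
two circles $\Sigma_\pm$, on which $\pm v_2>0$. Each is a graph over $\xi_1$ and over $\xi_2$, with
$\dd\xi_2/\dd\xi_1>0$. The collision maps $\sigma_{12}$ and $\sigma_{23}$ exchange the two circles and preserve $\xi_2$
and $\xi_1$, respectively. By Lemma \ref{lem_kin}, both preserve the measure
$$
\dd\nu:=|\dd\xi_1|/|v_3-v_2|=|\dd\xi_2|/|v_2-v_1|.
$$
So $\sigma_{23}\sigma_{12}$ is a rotation of $\Sigma_+$ in the normalised $\nu$-arclength $s\in\T$, which we orient so that
$\xi_1,\xi_2$ decrease. The angle of rotation is analytic in $E$. As $a\to0$, it tends to $2\arccos(-E/2)$ uniformly in
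$K$. For small $a$ it is therefore not constant, and it is a rational multiple of $2\pi$ for a dense set of $E$.

Fix such an $E$, and let $n>0$ be a multiple of the order of the rotation. Set $g_n:=\e^{ins}$ on $\Sigma_+$, and extend
it to $\Sigma_-$ so that $g_n\circ\sigma_{12}=g_n\circ\sigma_{23}=-g_n$. The function
$$
\psi_n(y):=\int_\Sigma g_n\e^{i\xi\cdot y}\dd\nu
$$
solves the free equation and vanishes for $y_1=0$ and for $y_2=0$. It decays rapidly in the quadrant $y_1,y_2\ge0$,
where the phase is not stationary. Its restriction to the open quadrant, extended by zero, thus belongs to
$\ker(H(K)-E)$.

It remains to see that these restrictions span an infinite-dimensional space. Near a point of $\Sigma_+$, extend $s$ as a
function of $\xi_1+\xi_2$. Then $-\nabla s$ lies in the open quadrant. Let $b\ge0$ be a smooth bump at that point, and let
$\phi_n$ have Fourier transform $b\e^{ins}$. By non-stationary phase, the $\ell^1$-norm of $\phi_n$ outside the open quadrant is
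$O(n^{-\infty})$. So the scalar product of $\phi_n$ with the restriction of $\psi_m$ is
$$
c\int_{\Sigma_+}b\e^{i(m-n)s}\dd\nu+O(n^{-\infty}),\qquad c>0,
$$
uniformly in $m$. Along a sufficiently sparse sequence of indices, this matrix is an invertible small perturbation of a
multiple of the identity: the error tends to zero on and below the diagonal as $n\to\infty$, and above the diagonal the scalar
product tends to zero as $m\to\infty$, by the Riemann--Lebesgue lemma. The corresponding restrictions are thus linearly
independent.
\end{proof}

\end{document}
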